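\documentclass[envcountsect]{llncs}

\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\spnewtheorem{fact}{Fact}[section]{\bfseries}{\itshape}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Finite certificates for approximate $k$-colorability of $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bruce, Ho\`ang and Sawada asked whether finitely many forbidden subgraphs
characterize the $k$-colorable $P_5$-free graphs. This is known to fail for
$k\ge4$. We prove that it holds up to a logarithmic factor: for every $k$
there is a finite list of non-$k$-colorable graphs such that each $P_5$-free
graph containing none of them has chromatic number at most $k(1+2\log_2k)$.
No constant factor is possible. We also prove that $k$ colors suffice for all
but an $\varepsilon$ fraction of the vertices, with a list depending on
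$\varepsilon$. For $2P_2$-free graphs the best factor is exactly $2$, and for
$P_6$-free graphs it is $\Omega(\sqrt k)$.
\end{abstract}

\section{Introduction}

A certifying algorithm supports its answer with evidence that is easy to
check. For $k$-colorability, the simplest evidence for a negative answer is a
small subgraph that is not $k$-colorable. In general no such subgraph exists,
even when the chromatic number is far above $k$, because there are graphs of
large girth and large chromatic number~\cite{erd}. We study when small
certificates exist for $H$-free graphs, that is, graphs with no induced copy
of $H$. We write $P_t$ for the path on $t$ vertices, and $+$ for disjoint
union.

Bruce, Ho\`ang and Sawada~\cite{bhs} showed that six graphs certify
non-3-colorability in the class of $P_5$-free graphs. Since $k$-colorability
of $P_5$-free graphs is decidable in polynomial time for each fixed
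$k$~\cite{hklss}, they suggested that finitely many certificates might suffice
for every $k$. This was disproved for all $k\ge4$ in~\cite{hmrsv}. For $k=3$, a
finite list exists for $P_6$-free graphs but not for $P_7$-free
graphs~\cite{cgsz}. Rz\k{a}\.zewski~\cite{rza} recently completed the
classification: for $k\ge4$, a finite list exists for $H$-free graphs exactly
when $H$ is an induced subgraph of some $P_4+sP_1$.

These negative results concern graphs of chromatic number $k+1$. They leave
open how large the chromatic number can be when there is no small certificate.
An upper bound follows by using only the certificate $K_{k+1}$.
Nguyen~\cite{ngu} proved that a $P_5$-free graph with no $K_{k+1}$ has
chromatic number at most $k^d$ for an absolute constant $d$. Cliques cannot give
a bound below order $k^2/\log k$, as the complements of triangle-free Ramsey
graphs show~\cite{gya,kim}. Our main result is that a longer finite list gives
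a nearly linear bound.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is an integer $f$ with the following property. If $G$
is $P_5$-free and all its subgraphs with at most $f$ vertices are
$k$-colorable, then $\chi(G)\le k(1+2\log_2k)$.
\end{theorem}

Instead of adding colors, we may leave a few vertices uncolored.

\begin{theorem}\label{thm:removal}
For every $k\ge1$ and $\varepsilon>0$ there is an integer $f$ with the
following property. Let $G$ be a $P_5$-free graph with nonnegative vertex
weights, all of whose subgraphs with at most $f$ vertices are $k$-colorable.
Then some $k$-colorable induced subgraph of $G$ has at least a $1-\varepsilon$
fraction of the total weight.
\end{theorem}

By linear programming duality, the fractional chromatic number of such a graph
is at most $k/(1-\varepsilon)$ when $\varepsilon<1$.

To describe how sharp Theorem~\ref{thm:main} is, let $g_H(k)$ be the least $m$
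such that, for some $f$, every $H$-free graph whose subgraphs with at most $f$
vertices are $k$-colorable is $m$-colorable. Thus the theorem of~\cite{bhs}
gives $g_{P_5}(3)=3$, and the question asked there is whether $g_{P_5}(k)=k$. A
\emph{linear forest} is a disjoint union of paths.

\begin{theorem}\label{thm:class}
Let $H$ be a linear forest with no isolated vertex. There is an absolute
constant $c>0$ such that the following hold as $k\to\infty$.
\begin{itemize}
\item If $H$ is $P_2$, $P_3$ or $P_4$, then $g_H(k)=k$.
\item If $H=2P_2$, then $(2-o(1))k\le g_H(k)\le2k$.
\item If $H=P_5$, then $ck\log\log k\le g_H(k)\le k(1+2\log_2k)$.
\item In every other case $g_H(k)\ge k^{1+c}$. If $H$ has an induced $P_3+P_2$,
as $P_6$ does, then $g_H(k)\ge ck^{3/2}$.
\end{itemize}
\end{theorem}

Table~\ref{table} compares these bounds with those obtained from cliques.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|}
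\hline
$H$ & upper bound from cliques & new lower bound & new upper bound\\
\hline
$2P_2$ & $k(k+1)/2$ \cite{wag} & $(2-o(1))k$ & $2k$\\
$P_5$ & $k^{O(1)}$ \cite{ngu} & $\Omega(k\log\log k)$ & $k(1+2\log_2k)$\\
$P_t$, $t\ge6$ & $k^{O_t(\log k)}$ \cite{zhz}; $k^{O(1)}$ for $t\le7$ \cite{p7}
 & $\Omega(k^{3/2})$ & \\
\hline
\end{tabular}
\smallskip
\caption{Bounds on $g_H(k)$}\label{table}
\end{center}
\end{table}

The proof starts from two ideas of Ho\`ang, Kami\'nski, Lozin, Sawada and
Shu~\cite{hklss}: the recursive partition by small dominating sets, and the
nested neighborhoods between its parts. We measure a family of partial
colorings by the size of a smallest vertex set that none of them colors
completely. This lets us contract $G$ to a graph with boundedly many stable
classes, and then find a long sequence of partial colorings along which every
color class changes monotonically. The even-numbered terms of this sequence
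supply the final colors. The last section lists the questions that remain.

\section{Definitions and Background}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We identify a vertex set
with the subgraph it induces. We write $u\sim v$ if $u$ and $v$ are adjacent,
and $P_5(v_1v_2v_3v_4v_5)$ for an induced path with its vertices in this order.
Two disjoint sets are \emph{complete} if all edges between them are present,
and \emph{anticomplete} if none is. A vertex $x\notin C$ is \emph{mixed} on $C$
if it has both a neighbor and a non-neighbor in $C$. If $C$ is connected, it
then has an edge $yz$ with $x\sim y$ and $x\nsim z$. We denote by
$\chi^{(f)}(G)$ the largest chromatic number of a subgraph of $G$ with at most
$f$ vertices.

Disjoint sets $X,Y$ form a \emph{chain pair} if no two edges between $X$ and
$Y$ form an induced $2P_2$. When $X$ and $Y$ are stable, this means that the
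sets $N(y)\cap X$ with $y\in Y$ are totally ordered by inclusion.

The graph $Q[G]$ is obtained by replacing each vertex of $Q$ by a copy of $G$.
Two copies are complete if the corresponding vertices are adjacent, and
anticomplete otherwise.

\begin{theorem}[\cite{bacso}]\label{thm:bacso}
A connected $P_5$-free graph has a dominating set that induces a clique or a
$P_3$.
\end{theorem}

\begin{theorem}[\cite{wag}]\label{thm:wagon}
A $2P_2$-free graph with no $K_{k+1}$ is $k(k+1)/2$-colorable.
\end{theorem}

\begin{fact}\label{fact:p5}
Let $G$ and $Q$ be $P_5$-free.
\begin{enumerate}
\item[(i)] No vertex of $G$ is mixed on two anticomplete connected sets.
\item[(ii)] Contracting disjoint connected sets of $G$ gives a $P_5$-free graph.
\item[(iii)] $Q[G]$ is $P_5$-free.
\end{enumerate}
\end{fact}
\begin{proof}
In (i), such a vertex would be the middle of an induced $P_5$. In (ii), if sets
$C_1,\dots,C_5$ become an induced path, then a shortest path from $C_1$ to
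$C_5$ in their union is induced and has at least five vertices. Statement (iii)
holds because $P_5$ has no nontrivial module.
\qed\end{proof}

A \emph{submeasure} on a finite set is a function $\lambda$ on its subsets that
is monotone and subadditive, with $\lambda(\emptyset)=0$. A \emph{partial
$k$-coloring} of $G$ is a $k$-tuple of disjoint stable sets, called its color
classes. It \emph{covers} $W$ if their union contains $W$.

\begin{fact}\label{fact:lambda}
Let $G$ be a graph that is not $k$-colorable. For a family $\F$ of partial
$k$-colorings, let $\lambda_G(\F)$ be the least size of a vertex set covered by
no member of $\F$. Then $\lambda_G$ is a submeasure. If $\chi^{(f)}(G)\le k$,
then its value on the family of all partial $k$-colorings exceeds $f$.
\end{fact}
\begin{proof}
If no member of $\F_i$ covers $W_i$ for $i=1,2$, then no member of
$\F_1\cup\F_2$ covers $W_1\cup W_2$. The other assertions are immediate.
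\qed\end{proof}

\section{Intermediate Results}

Let $\F_1,\dots,\F_L$ be subsets of a set $\F$, not necessarily disjoint, and
let $R$ map $\F$ to a totally ordered set. We call $R$ \emph{increasing} along
this sequence if $R(\varphi)\le R(\psi)$ whenever $\varphi\in\F_i$,
$\psi\in\F_j$ and $i<j$. \emph{Decreasing} is defined likewise, and
\emph{monotone} means increasing or decreasing.

\begin{lemma}\label{lem:monotone}
For all $d\ge0$ and $L,t\ge1$ there is a number $\Lambda$ with the following
property. Let $\lambda$ be a submeasure on $\F$ with $\lambda(\F)\ge\Lambda$,
and let $R_1,\dots,R_d$ map $\F$ to totally ordered sets. Then there are
$\F_1,\dots,\F_L\subseteq\F$, each with $\lambda(\F_i)\ge t$, along which all
the maps are monotone.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, take every $\F_i=\F$. For $d\ge1$, put
$M=L^2$. By induction we have $\F_1,\dots,\F_M$, each of submeasure at least
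$2Mt$, along which $R_1,\dots,R_{d-1}$ are monotone.

Each $\F_i$ has subsets $\F_{i,1},\dots,\F_{i,M}$ of submeasure at least $t$
along which $R_d$ is increasing. Indeed, if some fiber of $R_d$ in $\F_i$ has
submeasure at least $t$, use that fiber $M$ times. Otherwise, group the fibers
in increasing order, closing a group as soon as its submeasure reaches $t$.
Every group has submeasure less than $2t$, so at least $M$ groups are closed.

For $a=1,\dots,M$ in turn, choose an unused index $i_a$ that minimizes
$\max R_d(\F_{i_a,a})$. Then
\[
\max R_d(\F_{i_a,a})\le\max R_d(\F_{i_{a+1},a})\le\min R_d(\F_{i_{a+1},a+1}).
\]
By the Erd\H{o}s--Szekeres theorem~\cite{es}, the sequence $i_1,\dots,i_M$ has a
monotone subsequence of length $L$. The corresponding sets $\F_{i_a,a}$, listed
in increasing order of $i_a$, are as required.
\qed\end{proof}

Let $H$ be a graph with a positive integer $j(x)$ at each vertex $x$. Let
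$S_{c,i}$, for $c\in[k]$ and $i\in[N]$, be stable sets of $H$, and put
$s_i(x)=|\{c:x\in S_{c,i}\}|$. We call these sets a \emph{$(k,N)$-system for
$j$} if every vertex $x$ satisfies:
\begin{enumerate}
\item[(a)] $s_1(x)+\dots+s_n(x)\ge(n-1)j(x)$ for every $n\le N$;
\item[(b)] $s_1(x)+\dots+s_N(x)\ge(N+1)j(x)-k$;
\item[(c)] $s_i(x)\ge j(x)$ for all but at most $k$ values of $i$.
\end{enumerate}

\begin{lemma}\label{lem:system}
For all integers $k,q,N\ge1$ and $\mu\ge0$ there is a positive integer
$\Lambda(k,q,N,\mu)$ with the following property. Let $H$ be a $P_5$-free graph
partitioned into at most $q$ stable classes, any two of which form a chain
pair. Let $\lambda$ be a submeasure on a set $\F$ with
$\lambda(\F)\ge\Lambda(k,q,N,\mu)$. For each $\varphi\in\F$, let
$J_1(\varphi),\dots,J_k(\varphi)$ be stable sets of $H$. Suppose that for every
vertex $x$, the set
\[
\mathcal B(x)=\{\varphi\in\F: x\in J_c(\varphi)\text{ for fewer than $j(x)$
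values of $c$}\}
\]
has submeasure at most $\mu$. Then $H$ has a $(k,N)$-system for $j$.
\end{lemma}
\begin{proof}
We may enlarge each $J_c(\varphi)$ to a maximal stable set. For distinct classes
$A,B$, let $R_{c,A,B}(\varphi)$ be the set of vertices of $A$ with a neighbor in
$J_c(\varphi)\cap B$. Since $A,B$ form a chain pair, the values of this map are
totally ordered by inclusion. Moreover, a nonempty value equals $N(w)\cap A$
for some $w\in J_c(\varphi)\cap B$. By maximality, for $x\in A$,
\begin{equation}\label{eq:member}
x\in J_c(\varphi)\quad\Longleftrightarrow\quad
x\notin R_{c,A,B}(\varphi)\text{ for every class }B\ne A.
\end{equation}

Apply Lemma~\ref{lem:monotone} to these at most $kq^2$ maps, with $t=\mu+1$ and
$L=(2kq^3+1)(2N+2)$. Divide the resulting sequence into $2kq^3+1$
\emph{windows} of $2N+1$ consecutive sets, each followed by one spare set. Call
a window \emph{bad} if there are a vertex $x$, a color $c$, and members
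$\varphi,\varphi',\varphi''$ of three of its sets, in this order, such that
\[
x\notin J_c(\varphi),\qquad x\in J_c(\varphi'),\qquad x\notin J_c(\varphi'').
\]
Let $A$ be the class of $x$. By~(\ref{eq:member}) there are classes $B,B'$ with
$x\in R_{c,A,B}(\varphi'')$ and $x\in R_{c,A,B'}(\varphi)$. Neither map contains
$x$ at $\varphi'$. Hence the first map is increasing, the second is decreasing,
and $B\ne B'$.

We claim that some window is not bad. Otherwise three windows give the same
tuple $(c,A,B,B')$. Let their vertices be $x,y,z$ in order, and write
$R=R_{c,A,B}$ and $R'=R_{c,A,B'}$. Take $\psi$ in a spare set between the first
two of these windows, and $\psi'$ in a spare set between the last two. By
monotonicity, the intersections of $R(\psi)$, $R'(\psi)$ and $R(\psi')$ with
$x,y,z$ are as follows: the first contains only $x$, the second only $y,z$, and
the third only $x,y$. In particular $x,y,z$ are distinct, and there are vertices
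\begin{itemize}
\item $w\in J_c(\psi)\cap B$ with $w\sim x$ and $w\nsim y,z$;
\item $w'\in J_c(\psi)\cap B'$ with $w'\sim y,z$ and $w'\nsim x$;
\item $u\in B$ with $u\sim x,y$ and $u\nsim z$.
\end{itemize}
The sets $A$, $B$ and $J_c(\psi)$ are stable. So if $u\nsim w'$, then $H$
contains $P_5(wxuyw')$, and if $u\sim w'$, then $H$ contains $P_5(wxuw'z)$. This
proves the claim.

Let $\F_1,\dots,\F_{2N+1}$ be a window that is not bad. Choose
$\varphi_i\in\F_{2i}$ for $i\in[N]$, and put $S_{c,i}=J_c(\varphi_i)$. Now fix a
vertex $x$. Each set of the window has submeasure greater than $\mu$, so we can
choose $\psi_i\in\F_{2i+1}\setminus\mathcal B(x)$ for $0\le i\le N$. For a color
$c$, consider the terms of
\[
\psi_0,\ \varphi_1,\ \psi_1,\ \varphi_2,\ \dots,\ \varphi_N,\ \psi_N
\]
at which $J_c$ contains $x$. They form an interval, by~(\ref{eq:member}) and
monotonicity. Since the window is not bad, this interval is an initial or a
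final segment, possibly empty.

For an initial segment, $x\in J_c(\psi_i)$ implies $x\in S_{c,i}$ when $i\ge1$.
For a final segment, it implies $x\in S_{c,i+1}$ when $i<N$. Thus $x$ lies in at
least as many of $S_{c,1},\dots,S_{c,n}$ as of
$J_c(\psi_1),\dots,J_c(\psi_{n-1})$. Summing over $c$ gives (a). Also, the number
of the sets $J_c(\psi_0),\dots,J_c(\psi_N)$ containing $x$ exceeds the number of
the sets $S_{c,i}$ containing $x$ by at most one. Summing over $c$ gives (b).
Finally, for each $c$ there is at most one $i$ such that $x$ lies in exactly one
of $J_c(\varphi_i)$ and $J_c(\psi_i)$. This gives (c).
\qed\end{proof}

We next show how to apply Lemma~\ref{lem:system} to a general $P_5$-free graph.
Let $G$ be a connected $P_5$-free graph with $2\le\omega(G)\le k$, and put
$s=\max\{k,3\}$. We fix a recursive decomposition into \emph{pieces} and
\emph{parts}.

The set $V(G)$ is a piece. For a piece $U$ with at least two vertices, choose a
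dominating set $D=\{d_1,\dots,d_r\}$ of $U$ with $r\le s$, using
Theorem~\ref{thm:bacso}. Let $X_i$ consist of the vertices of $U\setminus D$
whose first neighbor in $D$ is $d_i$. The parts of $U$ are the sets $\{d_i\}$
and the nonempty sets $X_i$. The components of these parts are pieces, called
the \emph{children} of $U$. A child with at least two vertices is complete to
some $d_i$, so its clique number is smaller than that of $U$. Therefore a chain
of nested pieces has at most $k$ members. Any two parts are disjoint or nested.

\begin{lemma}\label{lem:chain}
Any two disjoint parts form a chain pair.
\end{lemma}
\begin{proof}
Let $xy,x'y'$ form an induced $2P_2$, with $x,x'$ in a part $X$ and $y,y'$ in a
disjoint part $Y$. Let $U$ be the smallest piece containing $X\cup Y$. If $X$
and $Y$ lay in the same part of $U$, then each would lie in one of its
components. The edge $xy$ would force this to be the same component, contrary to
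the choice of $U$. So we may assume that $X\subseteq X_i$ and $Y\subseteq X_j$
with $i<j$. Then $G$ contains $P_5(yxd_ix'y')$.
\qed\end{proof}

Let $I$ be a stable set and $C$ a component of a part $X$. We call $C$
\emph{$I$-irregular} if $C$ meets $I$ and some vertex $x\notin X$ has a neighbor
in $C$ but no neighbor in $I\cap X$. Such an $x$ is a \emph{witness} for $C$. It
is mixed on $C$, so $|C|\ge2$.

\begin{lemma}\label{lem:irregular}
For every stable set $I$, each part has at most $2sk$ components that are
$I$-irregular.
\end{lemma}
\begin{proof}
Let $X$ be a part and $x$ a witness for one of its components. In the smallest
piece containing $X\cup\{x\}$, the vertex $x$ and the set $X$ lie in different
parts. At most $k$ pieces contain $X$, and each has at most $2s$ parts. So all
witnesses lie in at most $2sk$ parts disjoint from $X$.

Suppose that distinct components $C,C'$ of $X$ have witnesses $x,x'$ in the same
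such part $Y$. Choose an edge $yz$ of $C$ with $x\sim y$ and $x\nsim z$, and a
neighbor $y'$ of $x'$ in $C'$. The vertex $x$ has a non-neighbor in $I\cap C'$,
so it is anticomplete to $C'$ by Fact~\ref{fact:p5}(i). Likewise $x'$ is
anticomplete to $C$. We have $x\nsim x'$, since otherwise $G$ contains
$P_5(zyxx'y')$. But now $xy,x'y'$ contradict Lemma~\ref{lem:chain}.
\qed\end{proof}

Let $\cO$ be a set of pieces, each with at least two vertices, that contains
$V(G)$ and is closed under taking parents. The \emph{cells} of $\cO$ are the
children of members of $\cO$ that are not themselves in $\cO$. They partition
$V(G)$. Let $H_\cO$ be obtained by contracting every cell to a vertex. The cells
that are components of the same part form a \emph{class}.

\begin{lemma}\label{lem:cells}
The graph $H_\cO$ is $P_5$-free. It has at most $2s|\cO|$ classes, each class is
stable, and any two classes form a chain pair. For a stable set $I$ of $G$, the
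cells that meet $I$ and are not $I$-irregular form a stable set of $H_\cO$.
\end{lemma}
\begin{proof}
The first assertion is Fact~\ref{fact:p5}(ii). The bound on the number of
classes and their stability are clear. Let $C,D$ be adjacent cells, which are
components of parts $X,Y$ respectively. Then $X\ne Y$. If $Y$ were properly
contained in $X$, it would lie in a component of $X$ that belongs to $\cO$, and
so would be anticomplete to $C$. By symmetry, $X$ and $Y$ are disjoint. An
induced $2P_2$ between two classes would therefore give one between two disjoint
parts, contrary to Lemma~\ref{lem:chain}.

Suppose also that $C$ and $D$ both meet $I$, and that $D$ is not $I$-irregular.
Choose $x\in C$ with a neighbor in $D$. As $x\notin Y$, it has a neighbor
$z\in I\cap Y$. Now $z\notin X$, and $z$ has a neighbor in $C$ but none in $I$.
Hence $C$ is $I$-irregular.
\qed\end{proof}

\begin{lemma}\label{lem:key}
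For all $k\ge2$ and $N,f\ge1$ there is an integer $F$ with the following
property. Let $G$ be a connected $P_5$-free graph with
$\chi^{(F)}(G)\le k<\chi(G)$. Then there is a set $\cO$ as above such that
$j(C):=\chi^{(f)}(C)\le k-1$ for every cell $C$, and $H_\cO$ has a
$(k,N)$-system for $j$.
\end{lemma}
\begin{proof}
Put $M=(4s^2k^2)^k$ and $q=2sM$. Define $\mu_{M+1}=0$ and
\[
\mu_m=\Lambda(k,q,N,\mu_{m+1}+f)\qquad(m=M,M-1,\dots,1).
\]
Take $F=\max\{\mu_1,k+1,f+1\}$. Then $\omega(G)\le k$, so the decomposition is
defined. Every cell is a single vertex or is complete to a vertex outside it.
As $F\ge f+1$, this gives $j(C)\le k-1$ for any choice of $\cO$.

Call a piece \emph{irregular} for a partial $k$-coloring if it is $I$-irregular
for one of the color classes $I$. We maintain $\cO$ and a nonempty family $\F$
of partial $k$-colorings such that
\begin{itemize}
\item each member of $\cO\setminus\{V(G)\}$ is irregular for every member of $\F$;
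\item $\lambda_G(\F)\ge\mu_m$, where $m=|\cO|$.
\end{itemize}
By Lemma~\ref{lem:irregular}, the first condition allows a piece at most
$2s\cdot k\cdot2sk$ children in $\cO$. It therefore implies $m\le M$.

Start with $\cO=\{V(G)\}$ and all partial $k$-colorings, using
Fact~\ref{fact:lambda}. For a cell $C$, let $\F_C$ consist of the members of
$\F$ for which $C$ is irregular. As long as some cell has
$\lambda_G(\F_C)>\mu_{m+1}$, add $C$ to $\cO$ and replace $\F$ by $\F_C$. Both
conditions are preserved. When the process stops, every cell satisfies
$\lambda_G(\F_C)\le\mu_{m+1}$.

For $\varphi=(I_1,\dots,I_k)\in\F$, let $J_c(\varphi)$ be the set of cells that
meet $I_c$ and are not $I_c$-irregular. It is stable by Lemma~\ref{lem:cells}.
For each cell $C$, choose $W_C\subseteq C$ with $|W_C|\le f$ and
$\chi(W_C)=j(C)$. If $\varphi\notin\F_C$ covers $W_C$, then $C$ belongs to
$J_c(\varphi)$ for at least $j(C)$ colors $c$. The members of $\F$ that do not
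cover $W_C$ have submeasure at most $f$, by the definition of $\lambda_G$. Thus
Lemma~\ref{lem:system} applies to $H_\cO$ with $\mu=\mu_{m+1}+f$.
\qed\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:removal}}

Both proofs are by induction on $k$. For $k=1$, take $f=2$. Let $k\ge2$. We may
assume that $G$ is connected and not $k$-colorable.

\paragraph{Proof of Theorem~\ref{thm:main}.}
Put $\gamma(j)=1+2\log_2j$ and $h(j)=\lfloor j\gamma(j)\rfloor$. Let $f$ satisfy
the theorem for all $j<k$. Put $N=\lceil h(k)/k\rceil$, so that
\[
\gamma(k)-1/k<N<\gamma(k)+1.
\]
Let $F$ be given by Lemma~\ref{lem:key}, and suppose that $\chi^{(F)}(G)\le k$.
We obtain cells and a $(k,N)$-system $S_{c,i}$. By induction, each cell $C$ is
$h(j(C))$-colorable.

Our palette consists of $h(k)$ pairs $(c,i)$: all pairs with $i<N$, and as many
with $i=N$ as are needed. A pair is \emph{available} to $C$ if $C\in S_{c,i}$.
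No pair is available to two adjacent cells. So it suffices to show that the
number $a$ of pairs of the palette available to $C$ is at least $h(j)$, where
$j=j(C)$. As $a$ is an integer, it is enough to prove $a>j\gamma(j)-1$.

Suppose that $j\le k/2$. Then $\gamma(j)\le\gamma(k)-2$, and (a) with $n=N-1$
gives
\[
a\ge(N-2)j>(\gamma(k)-2)j-1\ge j\gamma(j)-1.
\]
Suppose that $k/2<j<k$. By (b), at most $(N+1)(k-j)$ of all the $kN$ pairs are
unavailable to $C$. Hence
\[
a>k\gamma(k)-1-(\gamma(k)+2)(k-j)=j\gamma(k)-2(k-j)-1\ge j\gamma(j)-1.
\]
The last step uses $\log_2x\ge x-1$ for $x=k/j\in[1,2]$. Thus $F$ satisfies the
theorem for $k$. \qed

\paragraph{Proof of Theorem~\ref{thm:removal}.}
Let $f$ satisfy the theorem for all $j<k$, with $\varepsilon/2$ in place of
$\varepsilon$. Put $N=\lceil2k/\varepsilon\rceil$, let $F$ be given by
Lemma~\ref{lem:key}, and suppose that $\chi^{(F)}(G)\le k$. By (c) and
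averaging, there is an $i$ such that the cells with $s_i(C)<j(C)$ carry at most
an $\varepsilon/2$ fraction of the weight. Delete these cells. From each other
cell $C$, delete at most an $\varepsilon/2$ fraction of its weight so that the
rest is $j(C)$-colorable. Color the rest with colors from
$\{c:C\in S_{c,i}\}$. This is a proper $k$-coloring of all remaining vertices.
\qed

\section{Proof of Theorem~\ref{thm:class}}

The first case holds because $P_4$-free graphs are perfect~\cite{sei}. The upper
bound for $P_5$ is Theorem~\ref{thm:main}.

For the upper bound with $H=2P_2$, put $q=k(k+1)/2$ and
$f=\max\{k+1,\Lambda(k,q,2,1)\}$. Let $G$ be $2P_2$-free with
$\chi^{(f)}(G)\le k<\chi(G)$. It is $P_5$-free, and Theorem~\ref{thm:wagon}
partitions it into at most $q$ stable sets, any two of which form a chain pair.
Apply Lemma~\ref{lem:system} to $G$ itself, the family of all partial
$k$-colorings, and $\lambda_G$, with $j(x)=1$ and $\mu=1$. By (a), the $2k$ sets
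of the resulting $(k,2)$-system cover $G$.

A linear forest without isolated vertices, other than $P_2,P_3,P_4,2P_2,P_5$, has
an induced $P_3+P_2$ or $3P_2$. So it remains to prove the lower bounds for
$P_3+P_2$, $3P_2$, $2P_2$ and $P_5$.

\begin{lemma}\label{lem:p3p2}
$g_{P_3+P_2}(k)=\Omega(k^{3/2})$.
\end{lemma}
\begin{proof}
Let $\Gamma$ have at most $k$ vertices, $m=\Omega(k^{3/2})$ edges, and no cycle
of length three or four. The incidence graph of a projective plane will do. Fix
$f$, and let $\pi:B\to\Gamma$ be a finite covering map such that $B$ has girth
greater than $f$. Such covers exist because free groups are residually finite.
Let $z$ be the number of preimages of each vertex.

The vertices of $G$ are the $mz$ edges of $B$. Two of them are adjacent if they
share an end in $B$, or if their images in $\Gamma$ are disjoint. For
$v\in V(\Gamma)$, let $E_v$ be the set of edges of $B$ whose images contain $v$.
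Two members of $E_v$ are adjacent exactly when they have the same end above $v$.
So $E_v$ induces a disjoint union of $z$ cliques.

The images of the members of a stable set meet pairwise. As $\Gamma$ has no
triangle, the set lies in some $E_v$, and so has at most $z$ members. Hence
$\chi(G)\ge m$.

Any $f$ edges of $B$ form a forest, so we can assign to each of them one of its
ends, with all assigned ends distinct. Coloring each edge by the image of its
assigned end is proper. Hence $\chi^{(f)}(G)\le k$.

Finally, let $e,e'$ be adjacent in $G$, so that $\pi(e)\ne\pi(e')$. The image of
a common non-neighbor meets both $\pi(e)$ and $\pi(e')$. If these two edges share
a vertex $v$, then every such image contains $v$. If they are disjoint, then at
most one edge of $\Gamma$ meets both. In either case the common non-neighbors lie
in one set $E_v$, which is $P_3$-free. So $G$ is $(P_3+P_2)$-free.
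\qed\end{proof}

In this graph, a $k$-colorable subgraph has only an $O(k^{-1/2})$ fraction of the
vertices. Thus Theorem~\ref{thm:removal} also fails for $P_6$-free graphs.

The other three bounds come from one construction. An \emph{$(r,k)$-frame} has
$k$ \emph{lines} and a set of \emph{centers}. Each center is incident with a set
of \emph{left} lines and a disjoint set of \emph{right} lines. We require:
\begin{itemize}
\item the incidence graph of lines and centers has no cycle of length less than ten;
\item for any sets $U,U'$ of at least $k/r$ lines each, more than $rk$ centers
have at least $r$ left lines in $U$ and at least $r$ right lines in $U'$.
\end{itemize}

\begin{lemma}\label{lem:frame}
There is an integer $A$ such that an $(r,k)$-frame exists whenever $r\ge2$ and
$k\ge r^A$.
\end{lemma}
\begin{proof}
We use the deletion method of Erd\H{o}s~\cite{erd}. Take $R=100rk$ centers. Each
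draws $8r^2$ left lines and $8r^2$ right lines, independently and uniformly. Fix
$U,U'$. By the Chernoff bound, a center has at least $r$ left draws in $U$ and at
least $r$ right draws in $U'$ with probability at least $1/2$. So fewer than
$R/4$ centers do this with probability at most $e^{-R/16}\le e^{-12k}$. There are
at most $4^k$ pairs $U,U'$.

The expected number of repeated draws at a center, plus cycles through two, three
or four centers, is at most
\[
\sum_{t=1}^4\bigl((16r^2)^2R/k\bigr)^t=O(r^{20}).
\]
This is at most $k/4$ for a suitable $A$. Hence some outcome has at least $R/4$
suitable centers for every pair $U,U'$, and at most $k$ such defects. Delete one
center from each defect.
\qed\end{proof}

Fix a frame and an integer $n$. In a \emph{leg graph}, each vertex $v$ has a
center $p(v)$ and, on each line $\ell$, an interval $v[\ell]\subseteq[n]$ called
its \emph{leg}. Legs may be empty, and must be empty on lines not incident with
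$p(v)$. Distinct vertices $u,v$ are \emph{non-adjacent} exactly when $p(u)=p(v)$
or their legs meet on some line. In particular, the set
$I(\ell,\theta)=\{v:\theta\in v[\ell]\}$ is stable.

\begin{lemma}\label{lem:legs}
Every leg graph has the following properties.
\begin{enumerate}
\item[(i)] Each stable set is contained in the union of one set $I(\ell,\theta)$
and the set of vertices with one given center.
\item[(ii)] The graph is $3P_2$-free.
\item[(iii)] If all legs on left lines are initial segments of $[n]$, and all legs
on right lines are final segments, then the graph is $2P_2$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following observation. If $X,X'$ are disjoint intervals and $Y,Y'$ are
disjoint intervals, then one of $X,X'$ is disjoint from one of $Y,Y'$.

(i) We may assume that the stable set has at least two centers. Any two of its
centers share a line. The incidence graph has no $4$-cycle or $6$-cycle, so they
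all share the same line $\ell$, and no two share another. Thus vertices with
different centers have intersecting legs on $\ell$. By the observation, at most
one center has two vertices in the set with disjoint legs on $\ell$. After its
vertices are removed, the remaining legs on $\ell$ meet pairwise, and so have a
common point $\theta$.

For (ii) and (iii), let $uu',vv'$ form an induced $2P_2$. Then $p(u)\ne p(u')$ and
$p(v)\ne p(v')$. Go around the cyclic sequence $u,v,u',v'$. Whenever the center
changes, pass through a line on which the two legs meet. This gives a closed walk
of length at most eight in the incidence graph, whose edges therefore form a
tree. So every line used is used at least twice. If two different lines were
used, all four steps would change the center, and two different centers would lie
on both lines, which is impossible. Hence only one line $\ell$ is used. Each of
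the four vertices takes part in a step that changes the center, so all four have
nonempty legs on $\ell$.

(iii) Nonempty legs on $\ell$ with the same center now meet. So both
$u[\ell],u'[\ell]$ meet both $v[\ell],v'[\ell]$, contrary to the observation.

(ii) Let $u_iu_i'$, for $i=1,2,3$, form an induced $3P_2$. The centers of
$u_1,u_1'$ share only one line $\ell$, so all six vertices have nonempty legs on
$\ell$. We may choose the notation and real numbers $a_1\le a_2\le a_3$ so that
$u_i[\ell]$ lies to the left of $a_i$ and $u_i'[\ell]$ to the right. For $i<j$,
the legs $u_i[\ell]$ and $u_j'[\ell]$ are disjoint, so non-adjacency forces
$p(u_i)=p(u_j')$. Then $p(u_2)=p(u_3')=p(u_1)=p(u_2')$, contrary to
$u_2\sim u_2'$.
\qed\end{proof}

Given a family of stable sets, we use (i) to associate with each one a
\emph{point} at position $\theta$ on a line $\ell$, and a \emph{marked} center.
Points are counted with multiplicity. If the center of $v$ is unmarked, then the
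number of the stable sets containing $v$ is at most the number of points in its
legs.

\begin{lemma}\label{lem:3p2}
If $r\ge2$ and $k\ge r^A$, then $g_{3P_2}(k)>rk/2$.
\end{lemma}
\begin{proof}
Fix $f$, put $n=rf$, and take an $(r,k)$-frame. Create a vertex for each center,
each sequence $\ell_1,\dots,\ell_r$ of distinct left lines of that center, and
each sequence of integers $0=y_0\le y_1\le\dots\le y_r=n+1$. Its leg on $\ell_t$
is $\{\theta:y_{t-1}<\theta<y_t\}$, and its other legs are empty. The resulting
graph $G$ is $3P_2$-free.

The legs of a vertex together miss at most $r-1$ positions. So for any $f$
vertices there is a position $\theta$ missed by none of them, and the $k$ sets
$I(\ell,\theta)$ cover these vertices. Hence $\chi^{(f)}(G)\le k$.

Suppose that $G$ has a coloring with at most $rk/2$ colors. At least $k/2$ lines
carry fewer than $r$ points. Some unmarked center has $r$ such left lines. Order
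these lines greedily, starting with $y_0=0$. At step $t$, choose an unused line
$\ell_t$ whose first point after $y_{t-1}$ is as far right as possible, and let
$y_t$ be its position. A line with no such point counts as having it at $n+1$.

As long as $y_t\le n$, every unused line has at least $t$ points at positions up
to $y_t$. It follows that $y_r=n+1$. We have defined a vertex with an unmarked
center and no point in its legs. It has no color, a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:amplify}
Let $b,m,f\ge1$, $r\ge\max\{b,5\}$ and $k\ge r^A$ be integers. There is a
$2P_2$-free graph $Q$ such that every graph $G$ with $\chi^{(f)}(G)\le b$ and
$\chi(G)>(m-1)b$ satisfies
\[
\chi^{(f)}(Q[G])\le k\qquad\text{and}\qquad\chi(Q[G])>(m+1)(1-4/r)k.
\]
\end{lemma}
\begin{proof}
Put $n=f+1$ and take an $(r,k)$-frame. Create a vertex of $Q$ for each center,
each choice of $b$ of its left lines and $b$ of its right lines, and each
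$y\in[n]$. Its legs are $\{1,\dots,y-1\}$ on the chosen left lines and
$\{y+1,\dots,n\}$ on the chosen right lines. Its other legs are empty. By
Lemma~\ref{lem:legs}(iii), $Q$ is $2P_2$-free.

A set $W$ of at most $f$ vertices of $Q[G]$ meets at most $f$ copies of $G$.
Choose $\theta\in[n]$ different from the values $y$ of the corresponding vertices
of $Q$. Each of these vertices lies in $I(\ell,\theta)$ for exactly $b$ lines
$\ell$. Use these $b$ lines as the colors for the part of $W$ in its copy of $G$.
This shows that $\chi^{(f)}(Q[G])\le k$.

Suppose that $Q[G]$ has a coloring with at most $(m+1)(1-4/r)k$ colors. Each color
class projects to a stable set of $Q$, giving a point and a marked center. At
least $4k/r$ lines carry at most $m$ points. Sort these lines by the position of
their first point, using position $1$ for a line with no points. Split them into
an earlier half $U'$ and a later half $U$, each of size at least $k/r$. Let $y$ be
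the position assigned to the last line of $U'$. A line in $U$ has no point before
$y$, and a line in $U'$ has at most $m-1$ points after $y$.

Some unmarked center has $b$ left lines in $U$ and $b$ right lines in $U'$.
Together with $y$, they define a vertex of $Q$ with at most $(m-1)b$ points in its
legs. Its copy of $G$ therefore receives at most $(m-1)b$ colors, a contradiction.
\qed\end{proof}

We can now finish the proof of Theorem~\ref{thm:class}. For large $k$, put
$r=\lfloor k^{1/A}\rfloor$. Lemma~\ref{lem:3p2} gives $g_{3P_2}(k)\ge k^{1+c}$.
Lemma~\ref{lem:amplify}, with $b=m=1$ and $G=K_1$, gives
$g_{2P_2}(k)>2(1-4/r)k$.

For $P_5$, define $b_1=1$ and $b_{m+1}=(4(m+1)b_m)^A$. We claim that for all $m$
and $f$ there is a $P_5$-free graph $G_m$ with
\[
\chi^{(f)}(G_m)\le b_m\qquad\text{and}\qquad\chi(G_m)>(m-1)b_m.
\]
Take $G_1=K_1$. Given $G_m$, apply Lemma~\ref{lem:amplify} with $b=b_m$,
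$r=4(m+1)b_m$ and $k=b_{m+1}$, and put $G_{m+1}=Q[G_m]$. This graph is $P_5$-free
by Fact~\ref{fact:p5}(iii), and $(m+1)(1-4/r)\ge m$. The claim follows.

The numbers $b_m$ do not depend on $f$, and $\log\log b_m=O(m)$. Given $k$, take
the largest $m$ with $b_m\le k$, and put $t=\lfloor k/b_m\rfloor$. Then
$m=\Omega(\log\log k)$. The $P_5$-free graph $K_t[G_m]$ has $\chi^{(f)}\le k$ and
chromatic number greater than $(m-1)k/2$. \qed

\section{Conclusion and Open Problems}

For each fixed $k$, Theorem~\ref{thm:main} gives a polynomial-time certifying
algorithm for $P_5$-free graphs. It searches for a non-$k$-colorable subgraph with
at most $f$ vertices. If there is none, the algorithm of~\cite{hklss} finds a
coloring with at most $k(1+2\log_2k)$ colors. The size of the negative certificate
depends only on $k$. By Theorem~\ref{thm:class}, no algorithm with such
certificates can guarantee $O(k)$ colors.

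We have not determined the order of $g_{P_5}(k)/k$, which lies between
$\log\log k$ and $\log k$. Nor have we treated forbidden graphs with isolated
vertices. Lemmas~\ref{lem:p3p2} and~\ref{lem:3p2} show that a linear forest $H$
with $g_H(k)=k^{1+o(1)}$ must be an induced subgraph of some $P_5+sP_1$. We do not
know whether the converse holds.

Finally, our bound on $f$ is very large, and so is the exponent of the algorithm
above. Exact $k$-coloring is W[1]-hard when parameterized by $k$, even for
$2P_2$-free graphs~\cite{rza}. Can one find either a bounded certificate or an
$O(k\log k)$-coloring of an $n$-vertex $P_5$-free graph in time $h(k)\,n^{O(1)}$,
for some function $h$?

\end{document}
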